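# Optimal superradiant absorption refrigerator with an extensive Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an absorption refrigerator in which $N$ qubits couple to three reservoirs through the same collective spin $J_x$. At weak coupling, its stationary cooling current scales as $N^2$, with a prefactor arbitrarily close to the largest one that any machine can reach. The Hamiltonian is two-body and extensive, the machine starts from a product state, and the result holds with local thermal noise on every qubit. The construction uses band-limited reservoirs and one central qubit held in its upper band. We also prove that extensive two-body machines lose the quadratic scaling if the cold reservoir is purely Ohmic, if there is no population inversion, or if every qubit has bounded interaction energy.

## I. Introduction

A quantum absorption refrigerator (QAR) uses heat from a work reservoir to move heat from a cold to a hot reservoir, without time-dependent control [1,2]. Since small machines have little cooling power, it is natural to enhance their transition rates by superradiance [3] and superabsorption [4].

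Kloc, Meier, Hadjikyriakos and Schaller [5] showed that $N$ qubits with Hamiltonian $\Omega J_z^2$ support a stationary cooling current proportional to $N^2$. Their Hamiltonian has a norm of order $N^2$, and their hot reservoir couples through the two-body operator $J_x^2/N$. The machine is prepared in a sector of maximal angular momentum, and they expected it to fail once transitions between sectors are allowed.

For non-interacting qutrits [6,7] and qubits [8], the quadratic scaling of stationary currents was later found to turn linear at large $N$. Kolisnyk and Schaller [6] proposed to maintain it, also for imperfectly collective couplings, by energy penalties. These again have a norm of order $N^2$, as does the Hamiltonian of the superabsorption engine of Ref. [9]. Kamimura *et al.* [10] bounded heat currents by $O(N^2)$ when the exchanged quanta are bounded. Faster scalings are known with many-body reservoir couplings [10,11]. For one-body couplings, these works leave open whether quadratic cooling needs a superextensive Hamiltonian and how large its prefactor can be.

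In this paper we answer both questions. An extensive Hamiltonian suffices, and it attains the optimal prefactor, which is four times the best value of the ideal three-level machine of Ref. [5]. We prove this for the full master equation, including local noise that does not conserve the angular momentum.

Sec. II introduces the model and Sec. III the master equation. The results are stated in Sec. IV and summarized in Sec. V, and the proofs are in the appendices. We set $\hbar=k_B=1$.

## II. Model

The working fluid consists of an odd number $N$ of qubits with collective spin $J_a=\frac12\sum_{i=1}^N\sigma_a^i$, a central qubit $\sigma^0$, and one auxiliary qubit. With $X=2J_x/N$ and $Y=2J_y/N$, its Hamiltonian is

$$
\begin{aligned}
H_S&=-\frac KN J^2+H',\qquad H'=H_0+U,\\
H_0&=g\,\sigma_z^0J_z+\Lambda\,\sigma_x^0,\\
U&=-\kappa\Omega X^2+M_0+YM_1 .
\end{aligned}\tag{1}
$$

The Hermitian matrices $M_0$ and $M_1$ act on the auxiliary qubit, and

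$$g=\sqrt{2\Omega\Lambda},\qquad K=\Lambda/4,\qquad \|U\|\le w\equiv\kappa\Omega+\|M_0\|+\|M_1\|. \tag{2}$$

No parameter depends on $N$. Let $\|H_S\|_1$ denote the sum of the norms of all one- and two-qubit terms. The model is extensive:

$$\|H_S\|_1\le(3K/4+g/2)N+\Lambda+w. \tag{3}$$

The eigenvalues of $H_0$ are $\pm\sqrt{\Lambda^2+g^2m^2}$, where $m$ is the eigenvalue of $J_z$. For small $m$ the upper branch is $\Lambda+\Omega m^2$. The central qubit thus mediates the interaction of Ref. [5], as a phonon mode does in ion traps [12], but the energy grows only linearly at large $m$. The $J^2$ term is a Kac-normalized version of the energy penalty of Ref. [6] and of gap protection in cavities [13].

At small $m$, a long spin behaves as a rotor with $p|m\rangle=m|m\rangle$ and $e^{i\varphi}|m\rangle=|m+1\rangle$, where $m\in\mathbb Z+\frac12$. Then $X\to\cos\varphi$ and $Y\to\sin\varphi$, and the rotor Hamiltonian is $\Omega h_\kappa$ with

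$$h_\kappa=p^2-\kappa\cos^2\varphi. \tag{4}$$

Its levels are doublets, as is familiar for half-integer spins [14]. In the lowest doublet, with Pauli matrices $\tau_a$,

$$\cos\varphi\to d\,\tau_x,\qquad \sin\varphi\to s\,\tau_y. \tag{5}$$

App. A shows that $d^2\to1$ for $\kappa\to\infty$ and that $s\neq0$ for generic $\kappa$. The eigenstates $|\pm\rangle$ of $\tau_y$ are cat states connected by almost the full dipole $N/2$. Such states also appear in Ref. [11], there for an $N$-body Hamiltonian.

Let $\omega_*$ be the optimal absorption frequency of Eq. (11) below, and let $E\ge4\omega_*$. Let $|{\downarrow_\theta}\rangle,|{\uparrow_\theta}\rangle$ be the auxiliary basis rotated by a small angle $\theta>0$, so that $|\langle{\downarrow_\theta}|{\downarrow}\rangle|=\cos\theta$. We define $M_0$ and $M_1$ by

$$
\begin{aligned}
M_0-sM_1&=2E\,|{\uparrow}\rangle\langle{\uparrow}|,\\
M_0+sM_1&=\omega_*|{\downarrow_\theta}\rangle\langle{\downarrow_\theta}|+E\,|{\uparrow_\theta}\rangle\langle{\uparrow_\theta}|.
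\end{aligned}\tag{6}
$$

The doublet and the auxiliary qubit then form four levels, which we call the *core*:

$$|0\rangle=|-,\downarrow\rangle,\quad|1\rangle=|+,\downarrow_\theta\rangle,\quad|2\rangle=|+,\uparrow_\theta\rangle,\quad|3\rangle=|-,\uparrow\rangle .$$

Their energies are $0,\ \omega_*,\ E,\ 2E$. The only nonzero matrix elements of $X$ in this limit are the following.

| Transition | Frequency | Squared element of $X$ | Intended reservoir |
|---|---|---|---|
| $0\leftrightarrow1$ | $\omega_*$ | $d^2\cos^2\theta$ | cold |
| $1\leftrightarrow3$ | $2E-\omega_*$ | $d^2\sin^2\theta$ | work |
| $3\leftrightarrow2$ | $E$ | $d^2\cos^2\theta$ | hot |
| $2\leftrightarrow0$ | $E$ | $d^2\sin^2\theta$ | hot |

The cold, hot and work reservoirs have inverse temperatures $\beta_c>\beta_h>\beta_w>0$, and each couples to $J_x$. In addition, each Pauli operator of each of the $N+2$ qubits couples to its own local reservoir at $\beta_h$.

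## III. Master equation

### A. Reservoir properties

A reservoir $\nu$ with odd spectral density $\Gamma_\nu$ accepts the energy $\omega$ with the rate factor

$$\gamma_\nu(\omega)=\Gamma_\nu(\omega)[1+n_\nu(\omega)],\qquad n_\nu(\omega)=[e^{\beta_\nu\omega}-1]^{-1}. \tag{7}$$

The cold reservoir is given. We only assume that $\Gamma_c\not\equiv0$ is continuous, is $O(\omega)$ near zero, and vanishes above some frequency $\Lambda_c$.

The hot and work reservoirs have $\Gamma_h=bS_h$ and $\Gamma_w=bS_w$, where $b$ is a coupling constant. For $\omega\ge0$, the smooth shapes take values in $[0,1]$ and obey:

- $S_h=1$ on $[0.9E,1.1E]\cup[3E,\Lambda/2]$;
- $S_h=0$ on $[0,0.8E]\cup[1.2E,2.5E]\cup[\Lambda,\infty)$;
- $S_w=1$ on $[1.7E,2.1E]$, and $S_w=0$ outside $[1.5E,2.3E]$.

The local reservoirs are identical and Ohmic with strength $\eta$. That is, $\Gamma_\ell(\omega)=\eta\omega$ on $[0,\Lambda/2]$, $0\le\Gamma_\ell(\omega)\le\eta\omega$ beyond this interval, and $\Gamma_\ell=0$ for $\omega\ge\Lambda$. We take $\Lambda\ge\max(\Lambda_c,6E,1/\beta_h)$, so that in particular $\gamma_\ell\le2\eta\Lambda$.

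### B. Populations in the energy eigenbasis

Like Ref. [5], we use the Born-Markov-secular generator $\mathcal L$ [15], with jump operators $A(\omega)$ given by the frequency components of the coupling operators $A$.

Label the joint eigenspaces of $J^2$ and $H'$ by $k=(j,E')$, with projectors $\Pi_k$ and total energies $E_k$. For $F=\sum_kF_k\Pi_k$, consider the sums $\sum_A\gamma_A(\omega)A(\omega)^\dagger FA(\omega)$, the same sums without $F$, and the Lamb shift. All of them commute with $H_S$ and with permutations of the $N$ qubits. Since $J^2$ is a constant plus a sum of transpositions, they are block diagonal in $k$. Every stationary state $\bar\rho$ therefore obeys

$$\sum_kp_k\sum_lR_{lk}(F_l-F_k)=0,\qquad R_{lk}=\sum_A\gamma_A(E_k-E_l)\,\mathrm{Tr}\{\rho_kA\Pi_lA\}, \tag{8}$$

where $p_k\rho_k=\Pi_k\bar\rho\,\Pi_k$ and $\mathrm{Tr}\,\rho_k=1$. Our bounds on $R_{lk}$ will hold for every $\rho_k$, so degeneracies need no separate treatment.

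All eigenvalues of $H'$ satisfy $|E'|\ge\Lambda-w$. A jump changes $j$ by at most one, and hence changes the $J^2$ term by at most $K$. For $w<3\Lambda/8$, reversing the sign of $E'$ requires a quantum of energy at least $2\Lambda-2w-K>\Lambda$, which no reservoir supports. Thus the *upper manifold* $E'>0$, which is half of the Hilbert space, is invariant.

### C. Cooling current and its upper bound

The current out of the cold reservoir is

$$I_c=\int f(\omega)\,d\mu(\omega),\qquad f(\omega)=\omega\gamma_c(-\omega), \tag{9}$$

$$d\mu(\omega)=\sum_{k,l}p_k\mathrm{Tr}\{\rho_kJ_x\Pi_lJ_x\}\,\delta(\omega-E_l+E_k)\,d\omega. \tag{10}$$

These formulas hold for any finite system and any state if $k$ labels the energy levels. The positive measure $\mu$ has mass at most $\|J_x\|^2=N^2/4$, and $f\le0$ for $\omega<0$. Hence every machine that couples to the cold reservoir through $J_x$ obeys

$$I_c\le I_{\max}\equiv\frac{N^2}4f(\omega_*),\qquad f(\omega_*)=\max_{\omega>0}\omega\Gamma_c(\omega)n_c(\omega). \tag{11}$$

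This elementary bound is of the type derived in Ref. [10]. The question is whether it can be reached at steady state. The ideal three-level current of Ref. [5] is asymptotically at most $(N^2/16)f(2\Omega)\le I_{\max}/4$.

### D. Thermodynamic consistency

Every reservoir obeys local detailed balance, so the first and second laws hold in their usual form. The inversion of the central qubit is conserved and supplies no stationary power. The analogue of Eq. (11) bounds the work current by $O(N^2)$. A quadratic cooling current therefore implies a coefficient of performance that stays bounded away from zero as $N$ grows.

## IV. Results

### A. Optimal cooling current

**Theorem 1.** *Fix the three temperatures, the cold spectral density and $\epsilon>0$. One can choose $\kappa,\theta,E,\Omega$ such that the following holds for every sufficiently large cutoff $\Lambda$ and every noise strength $\eta>0$. If $b$ exceeds a threshold independent of $N$, then for all sufficiently large odd $N$, every stationary state in the upper manifold satisfies*

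$$(1-\epsilon)\,I_{\max}\le\bar I_c\le I_{\max}. \tag{12}$$

*For $\eta=0$, the same holds in the sector $j=N/2$ of the upper manifold.*

Long-time averaged states are stationary. For $\eta>0$, Eq. (12) thus gives the long-time averaged current from any initial state in the upper manifold, whatever its angular momentum.

A product state suffices. If all spins point up along $z$, then $\|(H'-gN/2)\psi\|\le\Lambda+w$. The weight outside the upper manifold is then at most $[2(\Lambda+w)/(gN)]^2$, and it changes the current only by $O(1)$.

The proof has three steps. First, the local noise and the ferromagnetic term keep $j$ near $N/2$, except with probability $e^{-N}$ (App. C). Confinement to the permutation-symmetric sector is not needed. Second, the hot reservoir drives the long spin into the core (Apps. B and D). Third, the hot and work reservoirs reset the core along $1\to3\to2\to0$, so that its populations approach

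$$q_2=e^{-\beta_hE}q_0,\qquad q_3=e^{-2\beta_hE}q_0,\qquad q_1=e^{-2(\beta_h-\beta_w)E-\beta_w\omega_*}q_0. \tag{13}$$

For large $E$ the machine almost always waits in $|0\rangle$, where it absorbs at $\omega_*$ with nearly the full dipole.

If extensivity is not required and there is no local noise, the central qubit and the cutoffs can be dropped. App. E shows that $H_S=\Omega J_z^2+U$ then satisfies Eq. (12) in the sector $j=N/2$, including for the peaked cold spectral density of Ref. [5].

### B. Required resources

The machine of Theorem 1 uses a structured cold reservoir, a population inversion, and one qubit with many bonds. Each feature removes an obstruction.

**Theorem 2.** *Let $H_S=\sum_Zh_Z$ be a sum of one- and two-qubit terms on the $N$ qubits and any finite number of further qubits. Let the cold reservoir couple to $J_x$.*

*(a) If $\Gamma_c(\omega)=\eta_c\omega$ at all frequencies, then $I_c\le2\eta_c\|H_S\|_1/\beta_c$ in every state.*

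*(b) If the state is diagonal in an energy eigenbasis, with populations that do not increase with energy, then $I_c\le2\|H_S\|_1\sup_{\omega>0}\Gamma_c(\omega)n_c(\omega)$.*

*(c) Suppose that $\sum_{Z\ni i}\|h_Z\|\le g_0$ for every qubit $i$, with $g_0$ independent of $N$. If $f$ is continuous and vanishes at infinity, then $I_c=o(N^2)$, uniformly in the Hamiltonian and the state.*

The proof is in App. F. Parts (a) and (b) use the $f$-sum rule, which was applied to heat transport in Ref. [16]. For an extensive Hamiltonian, the sum rule pairs absorption of strength $N^2$ with emission of the same order. Our model places that emission near the frequency $2\Lambda$, where the reservoirs have no modes.

## V. Summary

For a band-limited cold reservoir coupled through $J_x$, the optimal stationary cooling current is asymptotically $(N^2/4)\max_\omega\omega\Gamma_cn_c$. It is approached by an autonomous machine with an extensive two-body Hamiltonian and one-body reservoir couplings, in the presence of local noise.

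The result has limitations. As in Refs. [5,6], the weak-coupling limit is taken at fixed $N$, and we make no claim about $N\to\infty$ at fixed coupling. The constants are large and have not been optimized. The noise is identical on all qubits, and static disorder is not treated. Finally, spectral weight near $2\Lambda$ would let the central qubit decay. Whether a thermal repump can restore it while keeping the Hamiltonian extensive remains open.

## Appendix A: Doublets of the rotor

The operator $h_\kappa$ preserves the sublattices $m\in2\mathbb Z\pm\frac12$, and the reflection $m\to-m$ exchanges them. On each sublattice it is a Jacobi matrix with compact resolvent.

Its eigenvalues $\lambda_0<\lambda_1<\dots$ on one sublattice are simple. For $\kappa=0$ this is clear. For $\kappa\ne0$, the Wronskian of two square-summable solutions with the same eigenvalue is constant and tends to zero, so they are proportional. The real normalized eigenvectors $u_n$ on $2\mathbb Z+\frac12$ can therefore be chosen analytic in $\kappa\in\mathbb R$ [17]. Let $\bar u_n$ be their mirror images.

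Both $\cos\varphi$ and $\sin\varphi$ exchange the sublattices. Define the real analytic functions of $\kappa$

$$d=\langle\bar u_0|\cos\varphi|u_0\rangle,\qquad s=-i\langle\bar u_0|\sin\varphi|u_0\rangle,\qquad t_n=\langle\bar u_{n-1}|\cos\varphi|u_n\rangle .$$

This gives Eq. (5). By reflection symmetry, $\cos\varphi$ connects every unit vector of doublet $n$ to doublet $n-1$ with weight $t_n^2$. At $\kappa=0$ we have $u_n=|(-1)^n(n+\frac12)\rangle$, so $s=t_n=\frac12$. Hence $s$ and all $t_n$ are nonzero outside a countable set of $\kappa$, which we avoid.

The number $\lambda_n+\kappa/2$ lies in the $n$th stability interval $[a_n(q),b_{n+1}(q)]$ of the Mathieu equation with $q=\kappa/4$. Both endpoints equal $-2q+2(2n+1)\sqrt q+O(1)$ for $q\to\infty$ [18, Eq. 28.8.1]. Thus $\lambda_n=-\kappa+(2n+1)\sqrt\kappa+O(1)$. In the state $u_0$, it follows that

$$\langle\sin^2\varphi\rangle\le(\lambda_0+\kappa)/\kappa=O(\kappa^{-1/2}).$$

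The double commutator gives $\langle\cos\varphi\,(h_\kappa-\lambda_0)\cos\varphi\rangle=\langle\sin^2\varphi\rangle$. Therefore

$$d^2\ge1-\langle\sin^2\varphi\rangle\left(1+\frac1{\lambda_1-\lambda_0}\right)=1-O(\kappa^{-1/2}). \tag{A1}$$

## Appendix B: Level structure of the upper manifold

Parameters are fixed in the order

$$\kappa,\ \theta,\ E,\ \Omega,\ \delta,\ \Lambda,\ b,\ N. \tag{B1}$$

Each is chosen sufficiently large, or for $\theta$ and $\delta\le1/5$ sufficiently small, given its predecessors. We call a sector *long* if $2j\ge(1-\delta)N$. We may assume $w\le(\kappa+1)\Omega$.

Since $H'$ acts identically on all multiplets with the same $j$, consider one multiplet together with the two extra qubits. Then $H_0$ has the fourfold eigenvalues $\pm e_n$, where

$$e_n=\sqrt{\Lambda^2+g^2(n+\tfrac12)^2},\qquad n=0,\dots,j-\tfrac12 .$$

Group the ordered positive eigenvalues of $H'$ into *clusters* of four. By Weyl's inequality, cluster $n$ lies within $w$ of $e_n$. Let $P_n$ project on it, and put

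$$\alpha_n^2=(j+n+\tfrac12)(j-n+\tfrac12)\ge2j .$$

**Lemma.** *There are $c,G>0$, depending only on $\kappa$, such that in every long sector:*

*(i) Adjacent clusters are at least $G\Omega$ apart, and transition frequencies between them are at most $\Lambda/2$.*

*(ii) Every unit vector $\psi$ in cluster $n$ obeys $\|J_x\psi\|^2\le2\alpha_n^2$. For $n\ge1$ it also obeys $\|P_{n-1}J_x\psi\|^2\ge c\,\alpha_n^2$.*

*(iii) The energy differences and squared matrix elements of $X$ in cluster $0$ match those of the core to any accuracy prescribed before choosing $\Omega$.*

*Proof.* The frequencies in (i) are at most $g+2w\le\Lambda/2$. For the other claims, fix an integer $n_0\ge40(\kappa+1)$.

*Clusters $n\le n_0$.* Embed the multiplet in $\ell^2(\mathbb Z+\frac12)$ and extend operators and resolvents by zero. At fixed $\Omega$, take any sequence with $\Lambda\to\infty$, $j\to\infty$ and $2j/N\to1$. Let $z$ be imaginary with $|z|>w$.

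The resolvent $\mathcal R_0=(H_0-\Lambda-z)^{-1}$ is block diagonal in $m$. Each block converges to $(\Omega m^2-z)^{-1}$ times the projector on $\sigma^0_x=+1$. The blocks with $|m|\ge M$ have norms bounded by a quantity tending to $1/(\Omega M^2)$. Hence $\mathcal R_0$ converges in norm to a compact operator.

The operators $X$ and $Y$ are uniformly bounded and converge strongly to $\cos\varphi$ and $\sin\varphi$. So $U\mathcal R_0$ converges in norm, and so does the full resolvent $\mathcal R_0(1+U\mathcal R_0)^{-1}$. Any fixed number of the lowest upper-manifold eigenvalues of $H'-\Lambda$, and the projectors on isolated groups of them, therefore converge to those of

$$\Omega h_\kappa+M_0+M_1\sin\varphi .$$

For large $\Omega$, degenerate perturbation theory applies to this operator. Its cluster projectors approach those of the doublets. Its lowest cluster has the Hamiltonian $\Omega\lambda_0+M_0+s\tau_yM_1+O(1/\Omega)$. This proves (iii).

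It also proves (i) and the second part of (ii) for $n\le n_0$, with

$$G=\tfrac12\min_{1\le n\le n_0}\{1,\lambda_n-\lambda_{n-1}\},\qquad c=\tfrac12\min_{1\le n\le n_0}\{\tfrac19,t_n^2\}.$$

The first part of (ii) follows from $\|J_x\psi\|^2\le j^2\le2\alpha_n^2$ for large $j$.

*Clusters $n\ge n_0$.* The sequence $e_n$ is convex, and $(e_{n_0}-e_0)/n_0\to\Omega(n_0+1)$ for $\Lambda\to\infty$. Hence every eigenvalue $\pm e_{n'}$ other than $e_n$ is at least $\Omega n_0\max(1,|n-n'|)$ away from $e_n$. The cluster gaps are then at least $\Omega n_0-2w\ge\Omega$, which completes (i).

Let $Q_n$ project on $H_0=e_n$, and write $m=n+\frac12$ and $\psi'=(1-Q_n)\psi$. From $\|(H_0-e_n)\psi\|\le2w$ we get

$$\|\psi'\|\le\tfrac1{20},\qquad\|(|J_z|-m)\psi'\|\le\tfrac1{20}.$$

Since $P_n$ and $Q_n$ have equal rank, also $\|P_n-Q_n\|\le\frac1{20}$. Next,

$$J_x^2\le j(j+1)-J_z^2\le\alpha_n^2\big(1+\big||J_z|-m\big|\big).$$

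This gives $\|J_xQ_n\psi\|\le\alpha_n$ and $\|J_x\psi'\|\le\sqrt2\,\alpha_n/20$, and hence the first part of (ii).

The upper-band states of the central qubit at $m$ and $m-1$ have overlap at least $\cos(g/2\Lambda)\ge0.95$. Thus $\|Q_{n-1}J_xQ_n\psi\|\ge0.475\,\alpha_n\|Q_n\psi\|$. For $n>n_0$, the triangle inequality yields

$$\|P_{n-1}J_x\psi\|\ge\alpha_n\Big(0.475\sqrt{1-\tfrac1{400}}-\tfrac{1+\sqrt2}{20}\Big)\ge\frac{\alpha_n}3 .\qquad\square$$

## Appendix C: Length of the collective spin

Let $\eta>0$, and let $\pi_j$ be the stationary probability of sector $j$. We show that

$$\sum_{2j<(1-\delta)N}\pi_j\le e^{-N}. \tag{C1}$$

Only the local noise on the $N$ qubits changes $j$. Let $\mathcal P_j$ project on sector $j$ of these qubits, and let $D_j=\mathrm{Tr}\,\mathcal P_j$.

**Transition weights.** The operator $\sum_{i,a}\mathcal P_j\sigma^i_a\mathcal P_{j\pm1}\sigma^i_a\mathcal P_j$ commutes with rotations and permutations. By Schur-Weyl duality it equals $W_\pm(j)\mathcal P_j$ for a scalar $W_\pm(j)$. Taking traces gives

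$$D_jW_+(j)=D_{j+1}W_-(j+1).$$

Moreover $W_+(j)>0$ for $j<N/2$, since the Pauli operators have no common nontrivial invariant subspace.

On sector $j$, the map $T\psi=(\mathcal P_{j\pm1}\sigma^i_a\psi)_{i,a}$ is $\sqrt{W_\pm}$ times an isometry. From $[J_{a'},\sigma^i_a]=i\sum_{a''}\epsilon_{a'aa''}\sigma^i_{a''}$ we obtain $\|J_{a'}T-TJ_{a'}\|\le\sqrt{W_\pm}$. For large $N$, therefore,

$$\|H'T-TH'\|\le\sqrt{W_\pm}\Big(g+\frac{4\kappa\Omega+2\|M_1\|}N\Big)\le2g\sqrt{W_\pm}.$$

By Chebyshev's inequality, transitions that change $E'$ by more than $y$ carry at most a fraction $4g^2/y^2$ of the weight $W_\pm$.

**Rates.** The step $j\to j+1$ releases the ferromagnetic energy $v_j=K(2j+2)/N\le K$. Take $\Lambda$ so large that $8g\le K/2$. The function $\gamma_\ell$ increases on $[-\Lambda/2,\Lambda/2]$. With $y=4g$, the total rate for $j\to j+1$ from any level is at least

$$\tfrac34W_+(j)\,\gamma_\ell(v_j-4g).$$

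The total rate for $j+1\to j$ is at most $2\eta\Lambda W_-(j+1)$. With $y=v_j/2$, it is also at most

$$W_-(j+1)\Big[\gamma_\ell(-v_j/2)+\frac{16g^2}{v_j^2}\,2\eta\Lambda\Big].$$

Equation (8), applied to the indicator of the sectors up to $j$, says that the two fluxes are equal. Hence $\pi_j\le r_j(D_j/D_{j+1})\pi_{j+1}$, with $r_j$ bounded in two regimes.

For $v_j\ge8g$, we use $\gamma_\ell(v_j-4g)\ge\gamma_\ell(v_j/2)\ge\eta v_j/2$ and detailed balance:

$$r_j\le\zeta\Big(\frac K{v_j}\Big)^3,\qquad\zeta=\frac43\Big[e^{-4\beta_hg}+\frac{64g^2\Lambda}{K^3}\Big].$$

By Eq. (2), $\zeta\to0$ for $\Lambda\to\infty$.

For $v_j<8g$, we use $\gamma_\ell(-4g)\ge4g\eta e^{-4\beta_hg}$. For large $\Lambda$,

$$r_j\le\frac{2\Lambda}{3g}e^{4\beta_hg}\le e^{5\beta_hg}.$$

There are fewer than $4gN/K$ such $j$. Together they contribute at most $e^{20\beta_hg^2N/K}=e^{160\beta_h\Omega N}$, which does not depend on $\Lambda$.

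**Iteration.** We have $\sum_j\ln(K/v_j)\le\frac12\int_0^N\ln(N/t)\,dt=N/2$ and $D_j/D_{N/2}\le2^N$. Going from a sector with $2j<(1-\delta)N$ up to $N/2$ takes at least $\delta N/2$ steps in the first regime. For $\zeta<1$ we conclude that

$$\pi_j\le\big[2e^{3/2+160\beta_h\Omega}\,\zeta^{\delta/2}\big]^N .$$

For large $\Lambda$ the bracket is at most $e^{-2}$, and summing over $j$ gives Eq. (C1). The required $\Lambda$ does not depend on $\eta$ or $b$.

## Appendix D: Stationary populations and proof of Theorem 1

**Confinement to the core.** We use a Foster-Lyapunov argument [19]. In Eq. (8), take $F_k=n^2$ for cluster $n$ of a long sector, and $F_k=0$ otherwise. We bound the drift $\sum_lR_{lk}(F_l-F_k)$.

Choose $G\Omega>\max(3E,\Lambda_c)$. Then the cold and work reservoirs cannot change $n$, and $\gamma_h\ge b$ for all transitions $n\to n-1$. Three contributions remain in a long sector.

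1. By the Lemma, downward hot transitions contribute at most $-bc\,n\alpha_n^2$.

2. An upward hot transition by $r$ clusters costs at least $rG\Omega$ and raises $F$ by at most $r^2(2n+1)$. These transitions contribute at most $b\xi(2n+1)\|J_x\psi\|^2$, where
$$\xi=\sup_{r\ge1}r^2n_h(rG\Omega)\to0\quad(\Omega\to\infty).$$

3. Local jumps have total rate at most $6(N+2)\eta\Lambda$ and change $E'$ by at most $\Lambda+K$. Since $e_{n+1}-e_n\ge\Omega$, they raise $n$ by at most $(\Lambda+K+2w)/\Omega\le2\Lambda/\Omega$. They contribute at most $C\eta N(2n+1)$, where $C$ depends only on $\Lambda$ and $\Omega$.

Take $\xi\le c/24$ and $b\ge15C\eta/c$. Since $\alpha_n^2\ge2j\ge4N/5$, the drift for $n\ge1$ is at most

$$-\tfrac12bc\,n\alpha_n^2\le-\tfrac12bc\,j(j-\tfrac12)\le-bcN^2/16 .$$

For $n=0$ it is at most $b\xi N^2/4+C\eta N$. In the other sectors the drift is $O(N^3)$, and their probability is at most $e^{-N}$ by Eq. (C1). Equation (8) therefore bounds the probability of all clusters $n\ge1$ in long sectors:

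$$p_{\rm out}\le4\xi/c+O(1/N). \tag{D1}$$

**Populations in the core.** Let $q_0,\dots,q_3$ be the probabilities of the four levels of cluster $0$, summed over the long sectors. Apply Eq. (8) to their indicator functions and divide by $bN^2/4$.

By part (iii) of the Lemma, the hot and work transitions within the cluster approach a fixed rate matrix on the path $0-2-3-1$ of the table in Sec. II. This matrix is irreducible and depends only on $\kappa,\theta,E$ and the given reservoir data. The remaining terms in each equation are bounded as follows:

- cold transitions, by $2\sup\gamma_c/b$;
- local transitions, by $O(1/N)$;
- hot transitions out of the core, by $\xi$;
- hot transitions into the core, by $[1+n_h(0.8E)]\,p_{\rm out}$.

These errors and $1-\sum_aq_a$ become arbitrarily small through the choice of $\Omega,\delta,\Lambda,b,N$. Hence $q$ is arbitrarily close to the unique normalized null vector of the fixed matrix. On a path, that vector balances every edge, which gives Eq. (13). Up to an arbitrarily small error,

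$$1-q_0\le2e^{-\beta_hE}+e^{-2(\beta_h-\beta_w)E}. \tag{D2}$$

**Current.** Level $0$ is the lowest upper-manifold level of its sector, so every cold transition from it absorbs energy. We keep only $0\to1$ and bound the emission from all other levels by the largest possible value. Up to another arbitrarily small error, continuity of $f$ gives

$$\frac{4\bar I_c}{N^2}\ge q_0\,d^2\cos^2\theta\,f(\omega_*)-(1-q_0)\max_{\omega>0}\omega\gamma_c(\omega). \tag{D3}$$

Choose $\kappa$ and $\theta$ such that $d^2$ and $\cos^2\theta$ both exceed $1-\epsilon/4$, using Eq. (A1). Choose $E$ by Eq. (D2) such that the terms proportional to $1-q_0$ cost less than $\epsilon f(\omega_*)/4$. Finally, choose the remaining parameters in the order (B1) such that all errors cost less than $\epsilon f(\omega_*)/4$. This proves Eq. (12).

For $\eta=0$ the value $j=N/2$ is conserved, and the same argument applies without App. C. $\square$

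## Appendix E: Variant without the central qubit

Let $H_S=\Omega J_z^2+U$, $\eta=0$ and $j=N/2$, and let $S_h=1$ on all of $[3E,\infty)$. Assume that $\Gamma_c$, $\gamma_c$ and $\omega\gamma_c$ are continuous and bounded, without requiring a cutoff. This covers the spectral density of Ref. [5].

The Lemma holds with $e_n=\Omega(n+\frac12)^2$ and the same proof. There is no lower band, the overlaps equal one, and no upper bound on frequencies is needed.

In App. D we require only $G\Omega>3E$, so the cold reservoir may now change $n$. Its downward transitions lower $F$. For $b\ge\sup\Gamma_c$, its upward transitions obey the same bound as the hot ones, because $n_c\le n_h$. This at most doubles $\xi$. Its contribution to the core equations is still $O(1/b)$. Equation (12) therefore holds for every stationary state in this sector.

## Appendix F: Proof of Theorem 2

Averages below refer to the state dephased in energy, which has the same current. At most two qubits of $J_x$ fail to commute with a given $h_Z$, so

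$$\int\omega\,d\mu=\tfrac12\langle[J_x,[H_S,J_x]]\rangle\le2\|H_S\|_1. \tag{F1}$$

(a) Here $f(\omega)=\eta_c\omega^2/(e^{\beta_c\omega}-1)\le\eta_c\omega/\beta_c$ for all real $\omega$. Equations (9) and (F1) give the claim.

(b) A pair of eigenstates with $\omega=E_l-E_k>0$ contributes

$$\omega\Gamma_c|\langle l|J_x|k\rangle|^2[n_cp_k-(1+n_c)p_l]\le\Gamma_cn_c\,\omega|\langle l|J_x|k\rangle|^2(p_k-p_l).$$

Since $p_k\ge p_l$, we may replace $\Gamma_cn_c$ by its supremum. The remaining sum over pairs is $\int\omega\,d\mu$.

(c) Because $f(\omega)+f(-\omega)=-\omega\Gamma_c(\omega)\le0$, the current is at most the integral of the odd part of $f$. Fourier transforms of integrable functions are dense among the continuous functions vanishing at infinity. So for any $\epsilon'>0$, the odd part is uniformly within $\epsilon'$ of some $\int_0^{t_0}a(t)\sin\omega t\,dt$, with $a$ integrable and independent of $N$.

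The Lieb-Robinson iteration [20] gives

$$\|[\sigma^i_x(t),\sigma^{i'}_x]\|\le2\sum_{r\ge0}\frac{(2t)^r}{r!}\,c_r(i,i').$$

Here $c_0=\delta_{ii'}$, and $c_r$ sums $\|h_{Z_1}\|\cdots\|h_{Z_r}\|$ over all chains of successively overlapping supports leading from $i$ to $i'$. Since $\sum_{i'}c_r\le(2g_0)^r$,

$$\Big|\int\sin\omega t\,d\mu\Big|\le\tfrac12\|[J_x(t),J_x]\|\le\tfrac N4e^{4g_0t}.$$

Thus $I_c\le\epsilon'N^2/4+(N/4)e^{4g_0t_0}\int_0^{t_0}|a(t)|\,dt$. As $\epsilon'$ is arbitrary, $I_c=o(N^2)$. $\square$
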